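\documentclass[prd,onecolumn,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Three-body effects of the $\bm{\Sigma_c\bar D\pi}$ system and absence of a positive-parity $\bm{P_c(4457)}$ from pion and $\bm{\Sigma_c}$ exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two mechanisms have been proposed that would make the $P_c(4457)$ a $J^P=1/2^+$ molecule of $\Lambda_c(2595)\bar D$: pion exchange with the $\Sigma_c\bar D^*$ channel, and $\Sigma_c$ exchange with the $P_c(4312)\pi$ channel. Both are rearrangements of the $\Sigma_c\bar D\pi$ system. We treat them together in a unitary, isospin-symmetric three-body model and prove an explicit condition under which the amplitude has no pole. The proof applies to bound states and to resonances below the three-body threshold, with widths up to 24~MeV at the $P_c(4457)$ mass. It is found that the $\Sigma_c$ exchange alone cannot produce a state with the measured mass and width for any coupling or cutoff. Recoil raises the critical $\Lambda_c(2595)\Sigma_c\pi$ coupling of the pion exchange to $h_2=0.88$, well above the measured $0.63\pm0.07$. With all three rearrangements included, there is no pole for $h_2\le0.70$ and monopole cutoffs up to 10~GeV. At $h_2=0.62$, the conclusion is shown to survive the $\Lambda_c(2595)\bar D$--$\Sigma_c\bar D^*$ one-boson-exchange forces, with both sets of parameters that have been fitted to the $P_c$ masses.
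\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Hadrons that do not fit the $q\bar q$ and $qqq$ classification are an important source of information on low-energy QCD. Many of the candidates lie close to two-hadron thresholds and are described as hadronic molecules~\cite{Guo}. Hidden-charm pentaquarks of this kind were predicted~\cite{Wu10} before the LHCb Collaboration resolved the $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$~\cite{LHCb}. They are usually taken to be $S$ wave $\Sigma_c\bar D^{(*)}$ states of negative parity~\cite{Liu,Du21,Wang26}. The parity of the $P_c(4457)$, with $M=4457.3\pm0.6^{+4.1}_{-1.7}$~MeV and $\Gamma=6.4\pm2.0^{+5.7}_{-1.9}$~MeV, has however been questioned. Its mass nearly coincides with the threshold of $\Lambda_{c1}\bar D$, where $\Lambda_{c1}$ denotes the $\Lambda_c(2595)$, and this pair has $J^P=1/2^+$ in the $S$ wave.

The $\Lambda_{c1}\bar D$ channel was introduced by Burns~\cite{Burns15}. Geng \emph{et al.}~\cite{Geng} observed that the pion in $\Lambda_{c1}\bar D\to\Sigma_c\bar D^*$ is almost on shell and gives a $1/r^2$ potential. In the $1/2^+$ channel this potential becomes critical at $h_2=0.73^{+0.11}_{-0.06}$, which overlaps with the measured $h_2=0.63\pm0.07$~\cite{Cheng}. Burns and Swanson~\cite{BS} obtained a $1/2^+$ $P_c(4457)$ with an enlarged coupling. In Ref.~\cite{Yalikun}, Yalikun \emph{et al.} solved the Schr\"odinger equation with static one-boson-exchange (OBE) potentials at four cutoffs from 1 to 1.6~GeV, and found no $1/2^+$ bound state at the physical coupling. Peng \emph{et al.}~\cite{Peng} pointed out that contact interactions could nevertheless produce one. The question was reopened by Wu, Pang and Wu~\cite{WPW}, who coupled $\Lambda_{c1}\bar D$ to $P_c(4312)\pi$ through the exchange of a nearly on-shell $\Sigma_c$. With an energy-independent potential and a stable $\Lambda_{c1}$, they found a $1/2^+$ pole at $(4456.8-10.7i)$~MeV. This channel is absent from Ref.~\cite{Yalikun}, and a search for bound states does not constrain a resonance.

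These calculations are two-body truncations of one three-body problem. The $\Lambda_{c1}$, $\bar D^*$ and $P_c(4312)$ are near-threshold states of the three pairs in $\Sigma_c\bar D\pi$, so unitarity ties each exchange to the self-energies of these states. In this work, we keep all three channels, together with recoil and the three-body cut. We prove that the real part of the three-body operator is positive in a region of the complex energy plane that contains the $P_c(4457)$. This extends the negative result of Ref.~\cite{Yalikun} to resonances, to a continuous range of regulators and to the mechanism of Ref.~\cite{WPW}. It also gives the minimum strength that a short-range force needs in order to change the answer.

The framework is the isobar model of Amado~\cite{Amado}, which has been used for the $D\bar D\pi$, $DD\pi$ and $\pi\pi\Sigma_c$ systems~\cite{Baru,Du22,Long}. Excluding three-body bound states by operator inequalities is also an established technique~\cite{Becker}. The application to $\Sigma_c\bar D\pi$ and the bounds on the unphysical sheet are, to our knowledge, new. All numerical results below are values of closed-form expressions.

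The model is set up in Sec.~\ref{sec:2}. The bounds are derived and discussed in Sec.~\ref{sec:3}, and Sec.~\ref{sec:4} contains the conclusion. Two calculations are given in the Appendices.

\section{Formalism}\label{sec:2}

\subsection{Isobars and couplings}

We use nonrelativistic kinematics and the isospin-averaged masses of Ref.~\cite{Yalikun}. In MeV, they are $m_\pi=137.2$, $m_D=1867.2$, $m_{D^*}=2008.6$, $m_{\Sigma_c}=2453.9$ and $m_{\Lambda_{c1}}=2592.3$. The $P_c(4312)$ is a zero-range $\Sigma_c\bar D$ bound state of mass 4311.9~MeV. The energy $E$ is measured from the $\Sigma_c\bar D\pi$ threshold at 4458.3~MeV.

Each channel in Table~\ref{tab:1} consists of an interacting pair, called the isobar, and a spectator. The reduced mass of the pair is $\mu_i$, and that of the isobar--spectator system is $M_i$. We divide the spectator momentum by $\sqrt{2M_i}$ and call the result $x$, $y$ or $z$. The kinetic energies of the three channels are then $x^2$, $y^2$ and $z^2$.

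\begin{table}[h]
\caption{Channels with total isospin $1/2$. Energies and masses are in MeV.}\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$i$&Isobar&Pair&Spectator&Momentum&Threshold&$\mu_i$&$M_i$\\\hline
1&$\Lambda_{c1}$&$\Sigma_c\pi$ ($S$ wave, $I=0$)&$\bar D$&$x$&$E_1=1.2$&129.9&1085.2\\
2&$\bar D^*$&$\bar D\pi$ ($P$ wave, $I=1/2$)&$\Sigma_c$&$y$&$E_2=4.2$&127.8&1103.2\\
3&$P_c(4312)$&$\Sigma_c\bar D$ ($S$ wave, $I=1/2$)&$\pi$&$z$&$-B=-9.2$&1060.4&133.0
\end{tabular}
\end{ruledtabular}
\end{table}

At pair energy $e$, the heavy hadron chiral Lagrangian~\cite{Cho,Yalikun} gives the widths $\Gamma_{\Lambda_{c1}}=2b_1e^{1/2}$ and $\Gamma_{\bar D^*}=2b_2e^{3/2}$, where
\begin{equation}
b_1=\frac{3h_2^2\omega^2\mu_1\sqrt{2\mu_1}}{4\pi f_\pi^2m_\pi}=1.540~{\rm MeV}^{1/2},\qquad
b_2=\frac{g^2\mu_2(2\mu_2)^{3/2}}{8\pi f_\pi^2m_\pi}=3.026\times10^{-3}~{\rm MeV}^{-1/2}.
\end{equation}
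Here $\omega=m_{\Lambda_{c1}}-m_{\Sigma_c}$, $f_\pi=132$~MeV and $|g|=0.59$. We take $h_2=0.62$ as in Ref.~\cite{Yalikun} unless stated otherwise. The inverse isobar propagators are
\begin{align}
d_1&=x^2-E+E_1+b_1F_1^2\sqrt{x^2-E},\nonumber\\
d_2&=y^2-E+E_2-b_2F_2^2\,(y^2-E)^{3/2},\label{d}\\
d_3&=\sqrt{z^2-E}-\beta,\qquad \beta=\sqrt B.\nonumber
\end{align}
The regulators $F_1(x)$ and $F_2(y)$ take values in $[0,1]$ and are otherwise arbitrary. They multiply every vertex of the corresponding isobar, in the self-energies and in the exchanges alike, so that three-body unitarity is kept. No regulator is needed in channel 3. Our standard choice for $F_2$ is the monopole
\begin{equation}
F_\Lambda(y)=\frac{\Lambda^2}{\Lambda^2+2M_2y^2}.
\end{equation}

\subsection{Partial wave representation}

For $J^P=1/2^+$, channels 1 and 3 are in the $^2S_{1/2}$ wave, and channel 2 has the waves $^2P_{1/2}$ and $^4P_{1/2}$. We denote the reduced wave function of channel 1 by $u(x)$. In channel 2 we use the component $v_\parallel(y)$, in which the $\bar D^*$ is polarized along the relative momentum, and the orthogonal component $v_\perp(y)$. None of the three vertices acts on the $\Sigma_c$ spin, so the rearrangements couple only to $v_\parallel$.

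Let $a$ and $b$ be the Cartesian isospin indices of the $\Sigma_c$ and the pion. The isospin wave functions of the three channels are $\delta^{ab}/\sqrt3$, $\tau^b\tau^a/3$ and $\tau^a\tau^b/3$, acting on a fixed isospinor. Their overlaps are $I_{12}=I_{13}=1/\sqrt3$ and $I_{23}=-1/3$.

\subsection{Potentials}

Let $m_i$ be the mass of the spectator in channel $i$, and define
\begin{equation}
c_{ij}^2=1-s_{ij}^2=\frac{m_im_j}{(m_i+m_k)(m_j+m_k)},\qquad
c_{12}^2=0.88222,\quad c_{13}^2=0.02288,\quad c_{23}^2=0.03887,
\end{equation}
where $k$ is the exchanged particle. In terms of two scaled spectator momenta, the three-body kinetic energy is $(x_i^2+x_j^2+2c_{ij}\vec x_i\cdot\vec x_j)/s_{ij}^2$. The scaled pair momentum in channel $j$ is $(\vec x_i+c_{ij}\vec x_j)/s_{ij}$, and the Jacobian is $s_{ij}^{-3}$. The self-energies in Eq.~\eqref{d} fix the squared vertex constants to be $b_1/2\pi^2$, $3b_2/2\pi^2$ and $1/2\pi^2$. Projecting the three-body propagator between two vertices, we obtain the pion, $\Sigma_c$ and $\bar D$ exchange kernels,
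\begin{align}
Z_{12}&=\frac G\pi\,xy\,J(x,y),\qquad J=\int_{-1}^1\frac{(xt+c_{12}y)\,dt}{x^2+y^2+2c_{12}xyt-s_{12}^2E},\qquad G=\frac{\sqrt{b_1b_2}}{s_{12}^2}=0.5797,\label{Z12}\\
Z_{13}&=\frac{\sqrt{b_1/3}}{\pi s_{13}}\,xz\int_{-1}^1\frac{dt}{x^2+z^2+2c_{13}xzt-s_{13}^2E},\label{Z13}\\
Z_{23}&=\frac{\sqrt{b_2/3}}{\pi s_{23}^2}\,yz\int_{-1}^1\frac{(zt+c_{23}y)\,dt}{y^2+z^2+2c_{23}yzt-s_{23}^2E}.\label{Z23}
\end{align}
Their overall signs play no role below. When the pion mass is neglected against the heavy masses, $Z_{12}$ reduces to the $1/r^2$ potential of Refs.~\cite{Geng,Yalikun}, with the same strength.

Eliminating channel 3 gives the potential
\begin{equation}
W_{ij}(E)=\int_0^\infty dz\,\frac{Z_{i3}Z_{j3}}{d_3},\qquad i,j=1,2.\label{W}
\end{equation}
A pole of the amplitude corresponds to a nonzero solution $\Psi=(u,v_\parallel,v_\perp)$, of finite kinetic energy, of
\begin{equation}
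\mathcal D(E)\Psi=0,\qquad \mathcal D={\rm diag}(d_1,d_2,d_2)-F(Z+W)F+U.\label{D}
\end{equation}
Here $F={\rm diag}(F_1,F_2,F_2)$, $Z$ is the symmetric off-diagonal matrix built from $Z_{12}$, and $U$ collects all other forces in channels 1 and 2. To measure the strength of $U$, we introduce the norms
\begin{equation}
X=\|xu\|,\qquad Y_{\parallel,\perp}=\|(y^2+E_2)^{1/2}v_{\parallel,\perp}\|,
\end{equation}
and nonnegative constants $\eta_1$, $\eta_2$ and $\eta_\perp$ such that
\begin{equation}
\re\langle\Psi,U\Psi\rangle\ge-\eta_1X^2-\eta_2\,(Y_\parallel^2+Y_\perp^2)-2\eta_\perp XY_\perp.\label{U}
\end{equation}
For a potential within one channel, $\eta_i$ can be taken as its strength in units of the strength at which it would bind by itself. The operator $U$ may be nonlocal and energy dependent. Only its Hermitian part enters Eq.~\eqref{U}, so absorption from channels 1 and 2 into $J/\psi N$ or $\Lambda_c\bar D^{(*)}$ is unrestricted.

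We search for poles in two regions. Region I is the strip $-1~{\rm GeV}\le\re E\le0$ on the physical sheet. Region II lies on the sheet reached from above through the $P_c(4312)\pi$ cut. With $z_0=\sqrt{E+B}$, it is defined by
\begin{equation}
-B<\re E\le0,\qquad \im E\le0,\qquad \xi\equiv|\im z_0|/\beta\le3/5.\label{II}
\end{equation}
We set $\xi=0$ in region I. For $E=\re E-i\Gamma/2$, the last condition reads $\Gamma\le2.4\sqrt{B(1.36B+\re E)}$, which is $24.7$~MeV at the $P_c(4457)$ mass. The LHCb central values correspond to $\xi=0.18$, and the pole position of Ref.~\cite{WPW} to $\xi=0.55$. The $\Lambda_{c1}$ pole has real part $E_1-b_1^2/2\simeq0.01$~MeV, so the edge $\re E=0$ is also the $\Lambda_{c1}\bar D$ threshold defined with the pole mass.

\section{Results and discussion}\label{sec:3}

Our main result is that Eq.~\eqref{D} has no nonzero solution in regions I and II whenever
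\begin{equation}
(1-\lambda_1-\eta_1)(1-\lambda_2-\eta_2)>\mathcal M^2+\eta_\perp^2,\label{main}
\end{equation}
with both factors on the left positive. Here
\begin{equation}
\lambda_1=\frac{b_1^2}{49E_1},\qquad \lambda_2=2b_2\sup_y\,(yF_2^2),\label{lam}
\end{equation}
and $\mathcal M$ is given by Eq.~\eqref{Minf} for an arbitrary regulator, or by Eq.~\eqref{ML} if $F_2\le F_\Lambda$. We bound $W$ and $Z$ in the next two subsections and then combine the bounds.

\subsection{Role of the $P_c(4312)\pi$ channel}

The potential $W$ is to be compared with the self-energies, whose sizes are measured by
\begin{equation}
\cA_1^2=b_1\int_0^\infty dx\,xF_1^2|u|^2,\qquad \cA_2^2=b_2\int_0^\infty dy\,y^3F_2^2|v_\parallel|^2.
\end{equation}
We show that in both regions
\begin{align}
\re\langle u,F_1W_{11}F_1u\rangle&\le(0.8405+0.483\,\xi)\,\cA_1^2,\label{W11}\\
\re\langle\Psi,FWF\Psi\rangle&\le\tfrac97\cA_1^2+\cA_2^2.\label{Wall}
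\end{align}

In this subsection $c$ and $s$ stand for $c_{i3}$ and $s_{i3}$. Let $A=x^2+z^2-s^2E$ and $q=2cxz/A$, with $x$ replaced by $y$ for $i=2$. Expanding Eqs.~\eqref{Z13} and \eqref{Z23} in $t$ gives, for $|q|<1$,
\begin{equation}
Z_{13}=N_1\frac{xz}{A}\sum_{n\ge0}\frac{q^{2n}}{2n+1},\qquad
Z_{23}=N_2\frac{y^2z}{A}\sum_{n\ge0}\frac{q^{2n}}{2n+1}\left(1-\frac{\nu_nz^2}{A}\right),\label{ser}
\end{equation}
where $N_1^2=4b_1/(3\pi^2s^2)$, $N_2^2=4c^2b_2/(3\pi^2s^4)$ and $\nu_n=(4n+2)/(2n+3)<2$.

First, we consider the physical sheet. The kernels at $E$ and $E^*$ are complex conjugates, so it suffices to take $\im E\le0$. For $0\le\arg z\le\pi/4$, both $z^2$ and $-E$ lie in the first quadrant. Hence
\begin{equation}
|A|\ge\sqrt{x^4+|z|^4},\qquad |q|\le\sqrt2\,c<1,\label{Ab}
\end{equation}
and $d_3$ has no zero in the interior of this sector. The integrand of Eq.~\eqref{W} falls as $|z|^{-3}$, and we may rotate the contour to $z=e^{i\pi/4}\zeta$. On this ray $z^2=i\zeta^2$ and $\im A\ge\zeta^2$, so that $|A-\nu_nz^2|\le|A|$. Both sums in Eq.~\eqref{ser} are therefore bounded in modulus by $L={\rm artanh}(\sqrt2c)/(\sqrt2c)$.

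Put $\kappa=\sqrt{z^2-E}$ and $\kappa'=\sqrt{z^2-s^2E}$. Since $|A|=|x+i\kappa'||x-i\kappa'|$, we have
\begin{equation}
\int_0^\infty\frac{dx}{|A|}\le\frac12\int_{-\infty}^\infty\frac{dx}{|x+i\kappa'|^2}=\frac{\pi}{2\,\re\kappa'}\le\frac{\pi}{2s\,\re\kappa}.
\end{equation}
The last step holds because $\kappa'^2$ has the same real part as $s^2\kappa^2$ and a larger imaginary part. Moreover, $|d_3|\ge\im\kappa$ and $2\,\re\kappa\,\im\kappa\ge\zeta^2$. For any $f\ge0$, the Cauchy--Schwarz inequality in $x$ now gives
\begin{equation}
\int_0^\infty\frac{\zeta^2d\zeta}{|d_3|}\left(\int_0^\infty\frac{xf\,dx}{|A|}\right)^2
\le\frac\pi s\int_0^\infty dx\,x^2f^2\int_0^\infty\frac{d\zeta}{|A|}
\le\frac{\pi K}{s}\int_0^\infty dx\,xf^2,
\end{equation}
with $K=\int_0^\infty(1+t^4)^{-1/2}dt=1.85407$. We apply this to $f=F_1|u|$ and to $f=yF_2|v_\parallel|$, and use the Cauchy--Schwarz inequality in $\zeta$ for the mixed term. The result is
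\begin{equation}
|\langle\Psi,FWF\Psi\rangle|\le\left(\sqrt{C_1}\cA_1+\sqrt{C_2}\cA_2\right)^2,\label{C}
\end{equation}
\begin{equation}
C_1=\frac{4KL^2}{3\pi s^3}\bigg|_{i=1}<0.8405,\qquad C_2=\frac{4KL^2}{3\pi s^3}\frac{c^2}{s^2}\bigg|_{i=2}<0.0357.\nonumber
\end{equation}

Next, we move to region II. There $W$ equals its value on the physical sheet plus the contribution of the zero of $d_3$,
\begin{equation}
R_{ij}=2\pi i\,\frac\beta{z_0}\,Z_{i3}(\cdot,z_0)\,Z_{j3}(\cdot,z_0).
\end{equation}
Equation~\eqref{II} implies $\re z_0^2\ge0$ and $|z_0|^2=\re z_0^2+2(\im z_0)^2\le1.72B$. At $z=z_0$ one has $A=\hat A+c^2z_0^2$, with $\hat A=x^2+s^2B$. It follows that
\begin{equation}
|A|\ge\hat A,\qquad |q|^2\le\hat q^2\equiv1.72\,c^2/s^2,\qquad
\left(\int_0^\infty\frac{xf\,dx}{\hat A}\right)^2\le\frac1{2s^2B}\int_0^\infty dx\,xf^2.\label{res}
\end{equation}
Numerically, $\hat q^2<0.0403$ for $i=1$ and $\hat q^2<0.0696$ for $i=2$.

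The kernel $R_{11}$ is symmetric, so its Hermitian part is its pointwise real part. Let $\phi=\arg z_0$. The phase of $A$ has the sign of $\phi$ and obeys $|\arg A|\le2\hat q^2|\phi|$. Apart from the overall factor $i$, the term $(n,n')$ of $R_{11}(x,x')$ has the phase
\begin{equation}
m\phi-(2n+1)\arg A-(2n'+1)\arg A',\qquad m=1+2n+2n'.
\end{equation}
Its modulus is at most $m|\phi|$, and so its sine is at most $m|\sin\phi|$ in modulus. Using $m\le(2n+1)(2n'+1)$ to sum the series, we find
\begin{equation}
|\re R_{11}(x,x')|\le\frac{2\pi\beta N_1^2|\im z_0|}{(1-\hat q^2)^2}\,\frac{xx'}{\hat A\hat A'}.
\end{equation}
By Eq.~\eqref{res}, this contributes at most $4\xi\cA_1^2/[3\pi s^4(1-\hat q^2)^2]\le0.483\,\xi\cA_1^2$. Together with Eq.~\eqref{C}, this proves Eq.~\eqref{W11}.

The other elements of $R$ are bounded by their moduli. Because $\re z_0^2\ge0$,
\begin{equation}
|1-\nu_nz_0^2/A|^2\le1+[1.72\,(\nu_n-c^2)/s^2]^2.
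\end{equation}
The factor $|1-\nu_nz_0^2/A|$ is thus below $1.505$ for $n=0$ and below $3.72$ for $n\ge1$. The two sums in Eq.~\eqref{ser} are then bounded by $\hat L_1=1.014$ and $\hat L_2=1.60$. Equation~\eqref{res} gives $|\langle R_{ij}\rangle|\le\sqrt{C_i'C_j'}\cA_i\cA_j$, where
\begin{equation}
C_1'=\frac{4\sqrt{1.72}\,\hat L_1^2}{3\pi s^4}\bigg|_{i=1}<0.600,\qquad
C_2'=\frac{4\sqrt{1.72}\,\hat L_2^2}{3\pi s^4}\frac{c^2}{s^2}\bigg|_{i=2}<0.0624.
\end{equation}
Adding all contributions with $\xi\le3/5$, we arrive at
\begin{equation}
\re\langle\Psi,FWF\Psi\rangle\le1.131\cA_1^2+0.734\cA_1\cA_2+0.099\cA_2^2.
\end{equation}
Since $0.734\cA_1\cA_2\le0.15\cA_1^2+0.898\cA_2^2$, Eq.~\eqref{Wall} follows.

Equation~\eqref{W11} already decides whether the $\Sigma_c$ exchange can bind by itself. For $\re E\le0$ one has $\re\sqrt{x^2-E}\ge x$, so the $\Lambda_{c1}$ self-energy adds at least $\cA_1^2$ to $\re\langle u,d_1u\rangle$. For $\xi\le0.33$, the attraction in Eq.~\eqref{W11} is smaller than this. The $\Lambda_{c1}\bar D$--$P_c(4312)\pi$ system therefore has no such pole for any $h_2$, any $B>0$, any $E_1\ge0$ and any regulator. At the $P_c(4457)$ mass, $\xi\le0.33$ means $\Gamma\le12$~MeV. The reason is that the exchange and the self-energy contain the same coupling, while the attraction is reduced by $I_{13}^2=1/3$. This compensation is lost when the $\Lambda_{c1}$ is treated as stable.

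\subsection{Role of the pion exchange}

In this subsection $c=c_{12}$ and $s=s_{12}$. We show that, for all $\re E\le0$,
\begin{equation}
|\langle v_\parallel,F_2Z_{21}F_1u\rangle|\le\mathcal M\,XY_\parallel,\label{Zb}
\end{equation}
where $Z_{21}$ is the transpose of $Z_{12}$.

The first step is to reduce the problem to $E=0$. The integrand of $J$ is the component along $\vec y$ of $\vec Q/(\vec Q^2+\varkappa^2)$, with $\vec Q=\vec x+c\vec y$ and $\varkappa^2=s^2(y^2-E)$. This vector is the Fourier transform of the gradient of a Yukawa function, so that
\begin{equation}
Z_{12}(x,y)=\frac{2G}\pi\,y\int_0^\infty\frac{dr}r\,\sin(xr)\,j_1(cyr)\,(1+\varkappa r)e^{-\varkappa r}.
\end{equation}
The last factor is a superposition of Gaussians with positive weight,
\begin{equation}
(1+\varkappa r)e^{-\varkappa r}=\int_0^\infty d\nu(\sigma)\,e^{-\sigma\varkappa^2r^2},\qquad
d\nu=\frac{\sigma^{-5/2}e^{-1/(4\sigma)}}{4\sqrt\pi}\,d\sigma.
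\end{equation}
Let $r$ and $r'$ be the coordinates conjugate to $x$ and $y$, and let $p_\tau(r',r'')\ge0$ be the kernel of $e^{-\tau y^2}$ in the $P$ wave. In coordinate space we then have
\begin{equation}
Z_{21}(r',r;E)=\frac G{cr^2}\int_0^\infty d\nu(\sigma)\,e^{\sigma s^2Er^2}\,p_{\sigma s^2r^2}(r',cr),
\end{equation}
and hence $|Z_{21}(r',r;E)|\le Z_{21}(r',r;0)$. The operators $x^{-1}$, $y^{-1}$ and $F_\Lambda(y^2+E_2)^{-1/2}$ are positive superpositions of heat operators, so their coordinate-space kernels are also nonnegative. The norms of $y^{-1}Z_{21}x^{-1}$ and of $F_\Lambda(y^2+E_2)^{-1/2}Z_{21}x^{-1}$ are therefore largest at $E=0$.

At $E=0$, the kernel of the first operator is $GJ/\pi$, which is homogeneous of degree $-1$. It is nonnegative, because $J$ is the radial derivative of a spherical average of the subharmonic function $\ln(\vec Q^2+\varkappa^2)$. The norm of a nonnegative kernel $k(x,y)$ of this degree is $\int_0^\infty x^{-1/2}k(x,1)\,dx$~\cite{HLP}. Doing the $x$ integral first, we get
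\begin{equation}
\mathcal M_\infty=G\int_{-1}^1\frac{(t+c)\,dt}{\sqrt{2(1+ct)}}=\frac{2G}3\,\frac{(2+3s)\sqrt{1-s}}{1+s}=0.706.\label{Minf}
\end{equation}
Since $F_i\le1$, Eq.~\eqref{Zb} holds with $\mathcal M=\mathcal M_\infty$ for every regulator.

The condition $\mathcal M_\infty=1$ marks the point at which the unregulated pion exchange overcomes the kinetic energy. For $s\to0$ it gives $G=3/4$, the static result of Ref.~\cite{Geng}. The recoil correction is of order $s\sim\sqrt{m_\pi/M_1}$ and is not small. With it, the critical coupling for $|g|=0.59$ becomes $h_2=0.88$, which no longer overlaps with the measured value.

If $F_2\le F_\Lambda$, we may instead use the Hilbert--Schmidt norm of the second operator. By homogeneity, $\int_0^\infty J^2dx=\mathcal J/y$, with the constant $\mathcal J=2.650$ calculated in Appendix~\ref{app:A}. Equation~\eqref{Zb} then holds with $\mathcal M=\mathcal M_\Lambda$, where
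\begin{equation}
\mathcal M_\Lambda^2=\frac{G^2\mathcal J}{\pi^2}\int_0^\infty\frac{yF_\Lambda^2\,dy}{y^2+E_2}
=\frac{G^2\mathcal J}{2\pi^2}\left[\frac{\ln(1/\gamma)}{(1-\gamma)^2}-\frac1{1-\gamma}\right],\qquad\gamma=\frac{2M_2E_2}{\Lambda^2}.\label{ML}
\end{equation}

\subsection{Absence of the $1/2^+$ pole}

We now combine the bounds. In channel 1, Eqs.~\eqref{d} and \eqref{Wall} leave
\begin{equation}
\re\langle u,d_1u\rangle-\tfrac97\cA_1^2\ge\int_0^\infty dx\left(x^2+E_1-\tfrac27b_1x\right)|u|^2\ge(1-\lambda_1)X^2.
\end{equation}
In channel 2, put $\epsilon=-\re E$. The real part of $(y^2-E)^{3/2}$ decreases with $|\im E|$, and so
\begin{equation}
\re(y^2-E)^{3/2}\le(y^2+\epsilon)^{3/2}\le y^3+\tfrac32\epsilon\,(y+\sqrt\epsilon).
\end{equation}
For $\lambda_2<1$ we have $b_2yF_2^2<1/2$, and for $\epsilon\le1$~GeV we have $b_2\sqrt\epsilon<1/6$. The last term, multiplied by $b_2F_2^2$, is thus at most $\epsilon$, and $\re d_2\ge y^2+E_2-b_2F_2^2y^3$. The self-energy and the term $\cA_2^2$ in Eq.~\eqref{Wall} each remove at most a fraction $\lambda_2/2$ of the kinetic energy. With Eqs.~\eqref{U} and \eqref{Zb}, we obtain
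\begin{equation}
\re\langle\Psi,\mathcal D\Psi\rangle\ge(1-\lambda_1-\eta_1)X^2+(1-\lambda_2-\eta_2)(Y_\parallel^2+Y_\perp^2)-2X(\mathcal MY_\parallel+\eta_\perp Y_\perp).
\end{equation}
Under the condition~\eqref{main}, this quadratic form is positive definite. Then $\mathcal D\Psi=0$ forces $\Psi=0$, which completes the proof.

For $h_2=0.62$ and $0.70$, one has $\lambda_1<0.041$ and $\lambda_1<0.066$, respectively. For the monopole, $\sup(yF_\Lambda^2)=(3\sqrt3/16)\Lambda/\sqrt{2M_2}$. The resulting values are listed in Table~\ref{tab:2}. All of $\lambda_1$, $\lambda_2$ and $\mathcal M_\Lambda$ increase with $h_2$ and $\Lambda$ or do not depend on them. The three rearrangements together therefore produce no pole for any $h_2\le0.70$ and any $\Lambda\le10$~GeV. The large cutoffs are included only to show the insensitivity to the regulator. The same bounds exclude a pole at the position found in Ref.~\cite{WPW}. That work uses different masses and only the $\pi^0$ channel, so our statement is that its pole does not survive in the isospin-symmetric three-body treatment.

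\begin{table}[h]
\caption{Terms of Eq.~\eqref{main} for $F_2\le F_\Lambda$. With $\eta_1=\eta_\perp=0$, there is no pole if $\eta_2\le\eta_2^{\max}$. All entries are rounded in the unfavorable direction.}\label{tab:2}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\Lambda$ (GeV)&1.0&1.6&2.0&5.0&10\\\hline
$\lambda_2$&0.042&0.067&0.084&0.210&0.419\\
$\mathcal M_\Lambda^2$ ($h_2=0.62$)&0.170&0.211&0.230&0.312&0.374\\
$\eta_2^{\max}$ ($h_2=0.62$)&0.78&0.71&0.67&0.46&0.19\\
$\eta_2^{\max}$ ($h_2=0.70$)&0.72&0.64&0.60&0.36&0.07
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Role of the short-range forces}

Equation~\eqref{main} shows how strong an additional force must be to create a pole. Take $\Lambda\le1.6$~GeV and $h_2=0.62$. If the only such force acts in the $\Lambda_{c1}\bar D$ channel, it needs $\eta_1>0.73$. It must thus supply at least 73\% of the attraction with which it would bind alone. If it acts only in the $\Sigma_c\bar D^*$ channel, it needs $\eta_2>0.71$. The zero-energy $P$ wave Green function $r_<^2/(3r_>)$ is at most one third of the $S$ wave one, $r_<$. A local central attraction of any shape must therefore have more than twice the strength that binds in the $S$ wave. A $1/2^+$ state such as the one considered in Ref.~\cite{Peng} is possible in our model only if its contact terms violate Eq.~\eqref{main}.

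Finally, we take for $U$ the OBE potentials of Ref.~\cite{Yalikun}. These are the $\sigma$, $\pi$, $\eta$, $\rho$ and $\omega$ exchanges in $\Sigma_c\bar D^*$ and the $\rho$ exchange in $\Lambda_{c1}\bar D\to\Sigma_c\bar D^*$. They depend on $\Lambda$ and on the fraction $a$ of the $\delta(\vec r)$ term that is removed. We also add the diagonal $\sigma$ and $\omega$ exchanges in $\Lambda_{c1}\bar D$, which were omitted there, giving the $\Lambda_{c1}$ the same couplings as the $\Sigma_c$. The constants $\eta_i$ are bounded in Appendix~\ref{app:B}, and the outcome is shown in Table~\ref{tab:3}.

The condition~\eqref{main} holds for both parameter sets that reproduce the $P_c$ masses in Ref.~\cite{Yalikun}. It also holds throughout the cutoff interval sampled there with $a=1$. Without the added diagonal potential, it holds in all three cases up to $h_2=0.70$. We have not bounded the $\eta_i$ with the $\Sigma_c^*\bar D^*$ channel included. In Ref.~\cite{Yalikun}, that channel changed the $1/2^+$ binding energies obtained with an enlarged coupling by less than 0.1~MeV.

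\begin{table}[h]
\caption{The two sides of Eq.~\eqref{main} for the OBE potentials, with $h_2=0.62$ and $F_2\le F_\Lambda$. The first two rows are scenarios I and II of Ref.~\cite{Yalikun}. All entries are rounded in the unfavorable direction.}\label{tab:3}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$\Lambda$ (GeV)&$a$&$\eta_1$&$\eta_2$&$\eta_\perp$&$\lambda_2$&$\mathcal M_\Lambda^2$&Left side&Right side\\\hline
1.23&0.55&0.25&0.63&0.071&0.052&0.188&0.225&0.194\\
1.40&0.79&0.25&0.58&0.107&0.059&0.199&0.255&0.211\\
1.0--1.6&1&0.25&0.49&0.149&0.067&0.211&0.314&0.234
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}\label{sec:4}

We have studied the $\Lambda_{c1}\bar D$, $\Sigma_c\bar D^*$ and $P_c(4312)\pi$ channels with $J^P=1/2^+$ as a single three-body system. The inequality~\eqref{main} excludes bound states and resonances in a region containing the central mass and width of the $P_c(4457)$. The $\Sigma_c$ exchange is largely offset by the $\Lambda_{c1}$ self-energy, and the pion exchange is subcritical once recoil is included. Their combination produces no pole, even with the $\bar D$ exchange and the OBE forces added. The absence of a $1/2^+$ state, found numerically in Ref.~\cite{Yalikun} for static potentials, is thus proved in a model that also contains the later mechanism of Ref.~\cite{WPW}.

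The result has the following limits. The model assumes isospin symmetry, a nonrelativistic pion and a stable zero-range $P_c(4312)$, and it has no direct force in the $P_c(4312)\pi$ channel. Isospin breaking lowers the $\Sigma_c^+\bar D^0\pi^0$ threshold by about 6~MeV, and that case is not covered by the proof. Nor are poles above 4458.3~MeV, a range reached by the upper systematic error of the measured mass. Within these limits, our result supports a negative parity for the $P_c(4457)$. It does not decide between the spins $1/2$ and $3/2$.

\appendix

\section{The constant $\mathcal J$}\label{app:A}

Set $y=1$, $E=0$, $c=c_{12}=\cos\varphi$, $s=\sin\varphi$ and $ct=\cos\alpha$ in Eq.~\eqref{Z12}. Partial fractions give $J=J_++J_+^*$ for real $x$, where
\begin{equation}
J_+(x)=\frac i{2c^2}\int_\varphi^{\pi-\varphi}d\alpha\,\frac{c^2-e^{i\alpha}\cos\alpha}{x+e^{i\alpha}}.
\end{equation}
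The function $J$ is even in $x$, and $J_+$ is analytic in the upper half plane and of order $1/x$. Hence $\mathcal J=\int_{-\infty}^\infty|J_+|^2dx$. With $\theta=(\alpha+\alpha')/2$, $\Delta=(\alpha-\alpha')/2$ and $p=c^2-1/2$, the $x$ integral yields
\begin{align}
\mathcal J&=\frac\pi{4c^4}\iint\frac{d\alpha\,d\alpha'}{\sin\theta}\left[p\,(p-\cos2\theta)\cos\Delta+\tfrac14\cos3\Delta\right]\nonumber\\
&=\frac\pi{c^4}\int_\varphi^{\pi/2}\frac{d\theta}{\sin\theta}\left[2p\,(p-\cos2\theta)\sin(\theta-\varphi)+\tfrac16\sin3(\theta-\varphi)\right]\nonumber\\
&=\frac{2\pi}{3c^4}\left[(1-3s^2)(c^3\arccos s-s^3\ln s)+sc^2\right]=2.650.
\end{align}

\section{Bounds for the OBE potentials}\label{app:B}

All dimensionful quantities are in GeV. We use $m_\sigma=0.5$, $m_\eta=0.5479$, $m_\rho=0.7753$ and $m_\omega=0.7827$. In the basis $(^2P_{1/2},{}^4P_{1/2})$, the $\Sigma_c\bar D^*$ potential of Ref.~\cite{Yalikun} is
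\begin{equation}
-V=\sum_M\left\{\alpha_MY_M+\sigma_M\begin{pmatrix}-2&0\\0&1\end{pmatrix}\left[m_M^2Y_M-(1-a)\delta_M\right]+\tau_M\begin{pmatrix}0&\sqrt2\\\sqrt2&-2\end{pmatrix}T_M\right\}.
\end{equation}
For $M=(\sigma,\pi,\eta,\rho,\omega)$, the couplings of that work give
\begin{align}
\alpha_M&=(4.712,\ 0,\ 0,\ 27.256,\ -13.628),\nonumber\\
\sigma_M&=(0,\ 10.610,\ -1.768,\ 28.677,\ -14.339),\\
\tau_M&=(0,\ 10.610,\ -1.768,\ -14.339,\ 7.169).\nonumber
\end{align}
The regulated $\delta(\vec r)$ term is $\delta_M=(\Lambda^2-m_M^2)^2e^{-\Lambda r}/(8\pi\Lambda)$. The regulated propagator equals $\int_{m_M^2}^{\Lambda^2}2(\mu^2-m_M^2)(\vec q^{\,2}+\mu^2)^{-3}d\mu^2$, so the Yukawa and tensor functions are
\begin{equation}
\{Y_M,\ T_M\}=\int_{m_M^2}^{\Lambda^2}\frac{d\mu^2\,(\mu^2-m_M^2)}{16\pi}\,e^{-\mu r}\left\{\frac{1+\mu r}{\mu^3},\ r\right\}.\label{mix}
\end{equation}

The sum $\sum\tau_MT_M$ has a nonnegative density in $\mu^2$, and the tensor matrix is bounded above by ${\rm diag}(1,0)$. We also have $\sum\sigma_M\delta_M\ge0$ and $Y_\rho\ge Y_\omega\ge0$. Dropping repulsive terms, we obtain $-V\le{\rm diag}(w_2,w_4)$, with
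\begin{align}
w_2&=4.712\,Y_\sigma+1.062\,Y_\eta+2(1-a)\sum\sigma_M\delta_M+\sum\tau_MT_M,\nonumber\\
w_4&=4.712\,Y_\sigma+0.200\,Y_\pi+44.50\,Y_\rho-22.41\,Y_\omega.\label{w}
\end{align}

For $w(r)\ge0$, let $k_l[w]$ be the smallest constant with $w\le k_l[w]\,[-\partial_r^2+l(l+1)/r^2]$. It is subadditive in $w$ and scales as $k_l[w(\mu r)]=k_l[w]/\mu^2$. It is bounded by the Hilbert--Schmidt norm of the zero-energy Birman--Schwinger kernel~\cite{Schwinger},
\begin{equation}
k_l[w]^2\le\frac2{(2l+1)^2}\int_0^1dt\,t^{2l+2}\int_0^\infty dr\,r^3w(tr)\,w(r).
\end{equation}
This gives
\begin{align}
k_1[e^{-r}]^2&\le\tfrac43\left(\tfrac{67}{24}-4\ln2\right)<0.16^2,&k_0[e^{-r}]^2&\le\tfrac12,\nonumber\\
k_1[re^{-r}]^2&\le\tfrac{80}3\left(\ln2-\tfrac{661}{960}\right)<0.351^2,&k_0[re^{-r}]^2&\le\tfrac94,
\end{align}
and $k_1[(1+r)e^{-r}]<0.51$. The densities of the terms in Eq.~\eqref{w} are nonnegative when the $\rho$ and $\omega$ parts of $w_4$ are taken together. We can thus bound $16\pi k_1$ by the replacements
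\begin{equation}
Y_M\to0.51\,\mathcal Y_M,\qquad T_M\to0.351\,\frac{2(\Lambda-m_M)^2}\Lambda,\qquad\delta_M\to0.16\,\frac{2(\Lambda^2-m_M^2)^2}{\Lambda^3},
\end{equation}
where $\mathcal Y_M(\Lambda)=2[2/(3m_M)-1/\Lambda+m_M^2/(3\Lambda^3)]$. The constant $\eta_2$ is the larger of $2M_2k_1[w_2]$ and $2M_2k_1[w_4]$. For $(\Lambda,a)=(1.23,0.55)$, $(1.4,0.79)$ and $(1.6,1)$, the bounds on these two numbers are $(0.626,0.315)$, $(0.578,0.398)$ and $(0.488,0.480)$, respectively. For $a=1$ they increase with $\Lambda$.

The diagonal $\Lambda_{c1}\bar D$ potential is $-4.712\,Y_\sigma+13.628\,Y_\omega$. Its density in Eq.~\eqref{mix} is attractive only for $\mu<\mu_0=0.8968$. For every $\Lambda\ge\mu_0$, we may therefore take
\begin{equation}
\eta_1=\frac{2M_1}{16\pi}\left(\frac1{\sqrt2}+\frac32\right)\left[4.712\,\mathcal Y_\sigma(\mu_0)-13.628\,\mathcal Y_\omega(\mu_0)\right]<0.25.
\end{equation}

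The $\rho$ exchange transition is $F_\rho\,\vec\sigma\cdot(\vec\epsilon^{\,*}\times\hat r)\,\partial_rY_\rho$, with $|F_\rho|=1.910$ and with both $m_\rho^2$ and $\Lambda^2$ reduced by $\omega^2$~\cite{Yalikun}. Its spin operator has norm $\sqrt2$ and couples $u$ only to $v_\perp$. Equation~\eqref{mix} and $t^3e^{-t}\le27e^{-3}$ give
\begin{equation}
r^2|\partial_rY_\rho|\le\frac{27e^{-3}}{16\pi}\left(\ln\varrho-1+\frac1\varrho\right),\qquad\varrho=\frac{\Lambda^2-\omega^2}{m_\rho^2-\omega^2}.
\end{equation}
The Hardy inequalities for the $S$ and $P$ waves read $\|u/r\|\le2\sqrt{2M_1}\,X$ and $\|v_\perp/r\|\le\frac23\sqrt{2M_2}\,Y_\perp$. We may thus take $\eta_\perp=0.211\,(\ln\varrho-1+1/\varrho)$, which gives the values in Table~\ref{tab:3}.

\end{document}
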